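\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\parindent0pt
\parskip1ex
\title{\bf Representation types of staircase algebras,\\ one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Boos' classification of the finite, tame concealed, tame and wild staircase algebras, and of the resulting finiteness criterion for graded nilpotent pairs. Two lemmas on adding a box to a Young diagram reduce the problem to Dynkin and Euclidean quivers. The proof needs no knitting, no lists of critical or hypercritical algebras and no Tits form criterion for algebras with relations.
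\end{abstract}

\section{Introduction}\label{intro}
A graded nilpotent pair consists of two commuting operators of degrees $(-1,0)$ and $(0,-1)$ on a finite-dimensional bigraded vector space $V$. Motivated by Ginzburg's principal nilpotent pairs \cite{Gi}, Boos \cite{Boos} determined the shapes of $V$ which allow only finitely many such pairs up to graded base change. The shapes are partitions, written in increasing order. Let us call a partition $\lambda$ of $n$ \textit{Dynkin} if
\begin{enumerate}
\item $\lambda$ is a hook $(1^k,n-k)$ with $0\leq k<n$, or one of $(2,n-2)$, $(1^{n-4},2^2)$; or
\item $n\leq 8$ and $\lambda$ is none of $(1,3,4)$, $(2,3^2)$, $(1,2^2,3)$, $(1^2,2,4)$.
\end{enumerate}

\begin{theorem*}[\ref{graded}]
A partition $\lambda$ is Dynkin if and only if every bigraded space of shape $\lambda$ carries only finitely many graded nilpotent pairs up to base change in the homogeneous components.
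\end{theorem*}

The pairs are modules over the staircase algebra $\A(\lambda)$, the incidence algebra of the Young diagram. The criterion is a consequence of the main theorem of \cite{Boos}, which we prove anew.

\begin{theorem*}[\ref{reptype}]
The algebra $\A(\lambda)$ is
\begin{itemize}
\item representation-finite exactly for the Dynkin partitions;
\item tame concealed exactly for $(3,6)$, $(1,2,6)$, $(1,3,4)$, $(2^2,5)$, $(1^2,2,4)$, $(1,2^2,3)$, $(1^3,3^2)$, $(1^3,2^3)$, $(1^4,2,3)$;
\item tame and not tame concealed exactly for $(4,5)$, $(5^2)$, $(1,4^2)$, $(2,3^2)$, $(3^3)$, $(2^3,3)$, $(1,2^4)$, $(2^5)$;
\item wild for all other partitions.
\end{itemize}
\end{theorem*}

In \cite{Boos}, finiteness is read off from knitted Auslander-Reiten quivers, and the concealed cases are found in the Bongartz-Happel-Vossieck list \cite{Bo,HV}. Tameness rests on the theorem of Br\"ustle, de la Pe\~na and Skowro\'nski that a strongly simply connected algebra with weakly non-negative Tits form is tame \cite{BPS}, combined with Unger's list \cite{Un} or with a study of the form. Leszczy\'nski had treated the rectangles \cite{Le1} and had proved a Tits form criterion for incidence algebras \cite{Le2}. Such criteria reduce the classification to a computation, but their proofs then carry the difficulty.

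We use only the classical theory of Dynkin and Euclidean quivers, the tilting theorem for derived categories, and the fact that tame and wild exclude each other. These are stated in Section \ref{SectTheory}. All calculations are in Section \ref{SectStaircase}; they amount to one $3\times3$ matrix and eight nullroots. Section \ref{SectRepTypes} begins with the two reductions. First, adding a box to a diagram with positive definite form gives an algebra which is derived equivalent to a tree. Second, the modules over a rectangle embed, up to one projective-injective module, into the derived category of the rectangle without its last box. The second reduction handles $(5^2)$ and $(3^3)$, whose forms have corank two and which are therefore not derived equivalent to Euclidean quivers. Tameness and wildness are then checked from their definitions. Section \ref{SectGraded} returns to graded nilpotent pairs.

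The ideas have the following sources. Lemma \ref{tree} is an instance of the theorem of Barot and Lenzing on one-point extensions \cite{BL}. General results which recover a derived category from the Euler form are due to Assem and Skowro\'nski \cite{AS} and to Barot and de la Pe\~na \cite{BP}. Lemma \ref{rectangle} is an elementary case of the embedding of a stable category into a Verdier quotient, see Rickard \cite{Ric2} and Chen \cite{Ch}. We prove both lemmas directly. The use of orthogonal modules in Lemma \ref{wild} is Ringel's process of simplification \cite{Ri1}. The nullroots, the comparison of the quadratic forms of a rectangle with and without its last box, and the idea of attaching a source to a tame algebra are already in \cite{Boos}.

\section{Theoretical background}\label{SectTheory}
We work over an algebraically closed field $K$. Modules are finite-dimensional right modules and are identified with representations as in \cite{ASS}. ``Almost all'' means all but finitely many, up to isomorphism.

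\subsection{Representation types}
A representation-infinite algebra $\A$ is \textit{tame} if, for each $d$, there are finitely many $K[t]$-$\A$-bimodules $B_i$, free of finite rank over $K[t]$, such that almost all indecomposables of dimension $d$ have the form $K_\xi\otimes_{K[t]}B_i$. Here $\xi\in K$ and $K_\xi=K[t]/(t-\xi)$. The algebra is \textit{wild} if there is a $K\langle X,Y\rangle$-$\A$-bimodule $B$, free of finite rank over $K\langle X,Y\rangle$, such that $-\otimes B$ sends non-isomorphic indecomposables to non-isomorphic indecomposables. No algebra is both tame and wild \cite{Dr}. A \textit{tame concealed} algebra is the endomorphism algebra of a preprojective tilting module over the path algebra of a Euclidean quiver.

\subsection{Derived categories and quivers}
For $\A$ of finite global dimension, let $\D(\A)$ be its bounded derived category. The \textit{Euler form} $\langle X,Y\rangle=\sum_k(-1)^k\dim\Hom(X,Y[k])$ is defined on the Grothendieck group, that is, on dimension vectors. Triangle equivalences induce isometries. We need the following standard facts, in which $H=K\Delta$ for a connected quiver $\Delta$ without oriented cycles. See \cite{Ric1} for (F1), \cite{Ha} for the statements on $\D(H)$, and \cite{ASS,DR,Ri2} for those on $H$-modules.
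\begin{itemize}
\item[(F1)] If $T$ generates $\D(\A)$ as a thick subcategory and $\Hom(T,T[k])=0$ for $k\neq0$, then there is a triangle equivalence $\D(\A)\simeq\D(\End T)$ which sends $T$ to $\End T$.
\item[(F2)] Each indecomposable object of $\D(H)$ is a shift of a module. The Auslander-Reiten translation $\tau$ is a triangle autoequivalence of $\D(H)$. Let $\PP$ be the union of the $\tau$-orbits in $\D(H)$ of the indecomposable projectives.
\item[(F3)] The Euler form of $H$ is positive definite if and only if $\Delta$ is Dynkin. Then $H$ is representation-finite and every indecomposable object of $\D(H)$ lies in $\PP$.
\item[(F4)] The Euler form of $H$ is non-negative but not definite if and only if $\Delta$ is Euclidean. Then $H$ is tame, and the isotropic vectors are the multiples of a primitive positive vector $h$ fixed by $\tau$. An indecomposable module $X$ is preprojective, regular or preinjective according as $\langle X,h\rangle$ is positive, zero or negative. The set $\PP$ consists of the indecomposable preprojectives and the objects $I[-1]$ with $I$ indecomposable preinjective.
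\item[(F5)] For $\Delta$ Euclidean, the regular indecomposables form tubes, with no non-zero morphisms or extensions between different tubes, and $\Ext^1(X,N)=0$ for $X$ preprojective and $N$ regular. Call an indecomposable \textit{homogeneous} if its tube has rank one. Homogeneous modules have self-extensions, and their dimension vectors are multiples of $h$. In each dimension, almost all indecomposables are homogeneous. There are infinitely many tubes of rank one, and each contains a module with endomorphism ring $K$.
\end{itemize}

\section{Staircase algebras}\label{SectStaircase}
The Young diagram of $\lambda=(\lambda_1\leq\dots\leq\lambda_l)$ is the set of boxes
\[Y(\lambda)=\{(i,j)\mid 1\leq i\leq l,\ 1\leq j\leq\lambda_{l+1-i}\},\]
ordered componentwise. Row $1$ is the longest and is drawn at the bottom. We say that $\lambda$ \textit{contains} $\mu$ if $Y(\mu)\subseteq Y(\lambda)$. The \textit{staircase algebra} $\A(\lambda)$ is given by the quiver on $Y(\lambda)$ with arrows $(i,j)\to(i-1,j)$ and $(i,j)\to(i,j-1)$, subject to the commutativity of all squares. Transposed partitions have isomorphic algebras. We write $\D(\lambda)=\D(\A(\lambda))$.

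\subsection{General properties}
Let $S_x$ be the simple module at the box $x$. Its projective cover $P_x$ consists of a copy of $K$ at each box $y\leq x$, joined by identity maps, so its socle is $S_{1,1}$. For a complex $Z$ we have $\Hom(P_x,Z[k])=\mathrm{H}^k(Z)_x$. There are exact sequences
\[0\to P_{i-1,j-1}\to P_{i-1,j}\oplus P_{i,j-1}\to P_{i,j}\to S_{i,j}\to0,\]
where, as always below, terms indexed outside the diagram are zero. Hence the global dimension is at most two, and the quadratic form $q_\lambda(d)=\langle d,d\rangle$ is
\begin{equation}\label{form}
q_\lambda(d)=\sum_{(i,j)\in Y(\lambda)}d_{i,j}\,(d_{i,j}-d_{i-1,j}-d_{i,j-1}+d_{i-1,j-1}).
\end{equation}
If $\lambda$ contains $\mu$, then extension by zero is exact, fully faithful and preserves projectives. It therefore identifies $\D(\mu)$ with the full subcategory of $\D(\lambda)$ of complexes whose cohomology is supported in $Y(\mu)$. The form $q_\lambda$ restricts to $q_\mu$.

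\subsection{The quadratic form}
\begin{definition}\label{euclid}
The following eight partitions and their transposes are called Euclidean. Each comes with the displayed vector $\delta$, or with its transpose.
\end{definition}
\begin{center}\small
\setlength{\arraycolsep}{2.5pt}
\begin{tabular}{|c|c|c|c|}\hline
$(1^2,2,4)$&$(1,2,6)$&$(3,6)$&$(2^2,5)$\\\hline
$\begin{matrix}1\\2\\3&2\\2&3&2&\mathbf{1}\end{matrix}$&
$\begin{matrix}2\\4&3\\3&5&4&3&2&\mathbf{1}\end{matrix}$&
$\begin{matrix}2&3&2\\1&3&4&3&2&\mathbf{1}\end{matrix}$&
$\begin{matrix}2&1\\3&3\\2&4&3&2&\mathbf{1}\end{matrix}$\\\hline\hline
$(1,3,4)$&$(4,5)$&$(2,3^2)$&$(1,4^2)$\\\hline
$\begin{matrix}1\\2&2&1\\1&2&2&\mathbf{1}\end{matrix}$&
$\begin{matrix}1&2&2&1\\0&1&2&2&\mathbf{1}\end{matrix}$&
$\begin{matrix}1&\mathbf{1}\\1&2&1\\0&1&1\end{matrix}$&
$\begin{matrix}\mathbf{1}\\2&2&1&0\\1&2&2&1\end{matrix}$\\\hline
\end{tabular}
\end{center}
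At every box, $2\delta_{i,j}+\delta_{i-1,j-1}+\delta_{i+1,j+1}$ is the sum of the four horizontal and vertical neighbours. By \eqref{form}, this says that $\delta$ lies in the radical of the form. The support of $\delta$ is connected and convex. Removing the bold box leaves a Dynkin partition.

\begin{lemma}\label{positive}
A partition $\lambda$ is Dynkin if and only if it contains no Euclidean partition. In this case $q_\lambda$ is positive definite.
\end{lemma}
\begin{proof}
No Euclidean partition fits into a hook, into $(2,n-2)$ or into its transpose. Each has at least eight boxes, and those with eight boxes are the four exceptions in the definition of Dynkin partitions. So a Dynkin partition contains no Euclidean one.

Now let $\lambda$ contain no Euclidean partition, and let it have $a$ columns and $b$ rows. As it does not contain $(2,3^2)$, one of the boxes $(2,3)$, $(3,2)$ is missing. Up to transposition, $\lambda$ is thus a hook or equals $(1^{b-2},c,a)$ with $c\geq2$.
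\begin{itemize}
\item If $c=2$, the absence of $(1^2,2,4)$, $(1,2,6)$, $(1^4,2,3)$ gives $(a-2)(b-2)\leq3$. So $a=2$ or $b=2$ or $n=a+b\leq8$.
\item If $c=3$, the absence of $(1,3,4)$, $(3,6)$, $(1^3,3^2)$ gives $(a-2)(b-1)\leq3$. So $n=a+b+1\leq8$.
\item If $c\geq4$, the absence of $(4,5)$ and $(1,3,4)$ gives $\lambda=(4^2)$.
\end{itemize}
Hence $\lambda$ is Dynkin.

For positivity, put $m=a+b$ and encode the first row and column of a vector $d$ by $z\in\mathbf{R}^m$, where
\[z_j=d_{1,j}-d_{1,j+1}\quad(1\leq j\leq a),\qquad z_{a+i}=d_{i+1,1}-d_{i,1}\quad(1\leq i\leq b).\]
The coordinates of $z$ sum to zero, and the terms of \eqref{form} with $i=1$ or $j=1$ add up to $|z|^2/2$. This settles hooks. Otherwise put $x_j=d_{2,j}$ for $j\geq2$. Since $d_{1,1}-d_{1,2}-d_{2,1}=z_1+z_{a+2}+\dots+z_{a+b}$, we get
\[2q_\lambda(d)=|z|^2+2\,z\cdot w+2\sum_{j=2}^c(x_j^2-x_jx_{j+1}).\]
Here $w$ has the entry $x_2$ in the $b$ positions $1,a+2,\dots,a+b$, the entry $x_j$ in position $j-1$ for $3\leq j\leq c$, and zeros elsewhere. Let $w'$ be the orthogonal projection of $w$ to the hyperplane of coordinate sum zero. Completing the square gives $2q_\lambda(d)=|z+w'|^2+s(x)$ with
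\[s(x)=(2-b)x_2^2+\sum_{j=3}^c(x_j^2-2x_{j-1}x_j)+\frac1m\Big(bx_2+\sum_{j=3}^cx_j\Big)^2.\]
The matrix of $m\cdot s$ is the upper left block of size $c-1$ of
\[\begin{pmatrix}2m-ab&-a&b\\-a&m+1&1-m\\b&1-m&m+1\end{pmatrix}.\]
The leading principal minors of this matrix are
\[4-(a-2)(b-2),\qquad m\,\big(4-(a-2)(b-1)\big),\qquad m^2(7-m).\]
In each of the three cases above, the first $c-1$ of them are positive. So $s$ is positive definite, and hence so is $q_\lambda$.
\end{proof}

\section{Representation types}\label{SectRepTypes}
\subsection{Reductions}
\begin{lemma}\label{tree}
Let $\lambda$ arise from a possibly empty partition $\mu$ by adding a box $x$. If $q_\mu$ is positive definite, then $\D(\lambda)\simeq\D(K\Delta)$ for a quiver $\Delta$ which is a tree.
\end{lemma}
\begin{proof}
We use induction on the number of boxes, the case of one box being clear. Restrictions of $q_\mu$ are positive definite, so $\D(\mu)\simeq\D(K\Delta')$ for a tree $\Delta'$. This tree is Dynkin by (F3).

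The $\A(\mu)$-module $R=\rad P_x$ has simple socle and is thus indecomposable. By (F3), after composing the equivalence with a power of $\tau$, it corresponds to an indecomposable projective $K\Delta'$-module, say at the vertex $v$. Let $T\in\D(\mu)$ correspond to $K\Delta'$, so that $R$ is a summand of $T$.

We may represent $T$ by a bounded complex of sums of projectives $P_y$ with $y\neq x$. Hence $\Hom(P_x,T[k])=0=\Hom(T,S_x[k])$ for all $k$, and the inclusion $R\to P_x$ induces isomorphisms
\[\Hom(T,R[k])\cong\Hom(T,P_x[k]).\]
It follows that $T\oplus P_x$ has no morphisms to its non-zero shifts. It generates $\D(\lambda)$, since it generates all projectives. As $\End P_x=K$, the case $k=0$ shows that $\End(T\oplus P_x)$ is the path algebra of $\Delta'$ with one new vertex, joined to $v$ by one arrow. Now apply (F1).
\end{proof}

Next, let $\lambda$ be a rectangle with largest box $\omega$, and let $\mu$ arise by removing $\omega$. The module $P=P_\omega$ is also the injective hull of $S_{1,1}$. To an $\A(\lambda)$-module $M$ we assign, functorially, the complex
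\[LM=(P\otimes_KM_\omega\longrightarrow M)\]
in degrees $-1$ and $0$. Its differential is the evaluation map for $M_\omega=\Hom(P,M)$. This map is bijective at $\omega$, so $LM\in\D(\mu)$.

\begin{lemma}\label{rectangle}
The functor $L$ sends the indecomposable $\A(\lambda)$-modules $M\not\cong P$ to indecomposable objects of $\D(\mu)$, and is injective on their isomorphism classes. If, for such an $M$, the cohomology of $LM$ vanishes at the box $(1,1)$, then $LM=M$.
\end{lemma}
\begin{proof}
For any module $M$ there is a triangle $P\otimes M_\omega\to M\to LM\to$. For any module $N$ we have $\Hom(P,LN[k])=0$ for all $k$, and so $\Hom(LM,LN)\cong\Hom(M,LN)$. The triangle of $N$ therefore yields an exact sequence
\[\Hom(M,P\otimes N_\omega)\to\Hom(M,N)\xrightarrow{L}\Hom(LM,LN)\to\Ext^1(M,P\otimes N_\omega).\]
The last term is zero because $P$ is injective. Thus $L$ is full, and it kills only maps which factor through a sum of copies of $P$.

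Let $M\not\cong P$ be indecomposable. An endomorphism of $M$ killed by $L$ is not invertible, so it lies in $\rad\End M$. Hence $\End LM$ is local and $LM$ is indecomposable. If $N$ is indecomposable and $LM\cong LN$, lift an isomorphism and its inverse to maps $f\colon M\to N$ and $g\colon N\to M$. Then $gf-1\in\rad\End M$, so $M$ is a summand of $N$, and $M\cong N$.

Finally, suppose that the evaluation map is bijective at the box $(1,1)$. Then it is injective on the socle, hence injective, hence split. This forces $M_\omega=0$.
\end{proof}

\subsection{Classification}
\begin{lemma}\label{finite}
If $\lambda$ is Dynkin, then $\A(\lambda)$ is representation-finite.
\end{lemma}
\begin{proof}
Lemmas \ref{positive} and \ref{tree} and (F3) give an equivalence $F\colon\D(\lambda)\to\D(H)$ with $H$ of Dynkin type. An indecomposable module $M$ is sent to some $N[k]$, where $N$ is one of the finitely many indecomposable $H$-modules. As $FM$ is an iterated extension of objects $FS_x$, its cohomology lies in a finite range of degrees independent of $M$. So only finitely many $k$ occur.
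\end{proof}

All infinite cases are derived from the next lemma.

\begin{lemma}\label{tubes}
Let $\mu$ be Euclidean. There is an equivalence $F\colon\D(\mu)\to\D(H)$, with $H$ of Euclidean type, such that:
\begin{enumerate}
\item $T_x=FP_x$ is a preprojective module whenever $\delta_x>0$.
\item Let $T=\bigoplus_{\delta_x>0}T_x$, and let $G=\Hom_H(T,-)$, with values in the representations of the support of $\delta$, extended by zero. For each homogeneous $H$-module $N$ we have $F^{-1}N\cong GN$, and $GN$ has the same support as $\delta$.
\end{enumerate}
In particular, there are $\A(\mu)$-modules $E_1,E_2,\dots$ with the same support as $\delta$, such that $\End E_i=K$ and $\Hom(E_i,E_j)=0$ for $i\neq j$.
\end{lemma}
\begin{proof}
By Lemma \ref{positive}, $q_\mu$ is positive definite on the vectors which vanish at the bold box. The radical vector $\delta$ spans a complement, so $q_\mu$ is non-negative but not definite. Lemma \ref{tree} and (F4) give an equivalence $F$ with $H$ Euclidean. It sends the primitive vector $\delta$ to $\pm h$, and after a shift we may assume that the sign is $+$. Then
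\[\langle T_x,h\rangle=\langle P_x,\delta\rangle=\delta_x.\]

The function $\langle-,h\rangle$ is positive on $\PP$. So if $\delta_x>0$, then $T_x\in\PP[k_x]$ for an even integer $k_x$, by (F2) and (F4). A high power of $\tau^{-1}$ turns any finitely many objects of $\PP$ into preprojective modules. In particular, $\Hom(\PP,\PP[k])=0$ unless $k\in\{0,1\}$. The projectives at adjacent boxes are linked by a non-zero morphism, and the support of $\delta$ is connected. Hence all $k_x$ are equal. Composing $F$ with an even shift and a high power of $\tau^{-1}$, both of which fix $h$, we obtain the first claim.

Let $N$ be homogeneous. We have $\mathrm{H}^k(F^{-1}N)_x=\Hom(T_x,N[k])$, compatibly with the arrows. If $\delta_x=0$, then $T_x$ is a shift of a regular indecomposable without self-extensions. That module is not in the tube of $N$, so these spaces vanish for all $k$. If $\delta_x>0$, they vanish for $k\neq0$ by (F5), and $\dim\Hom(T_x,N)=\langle T_x,N\rangle>0$. This proves the second claim. To get the $E_i$, apply $F^{-1}$ to modules with endomorphism ring $K$ from distinct tubes of rank one.
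\end{proof}

\begin{lemma}\label{tame}
Let $\lambda$ be Euclidean or one of $(5^2)$, $(2^5)$, $(3^3)$. Then $\A(\lambda)$ is tame. It is tame concealed if and only if $\lambda$ is Euclidean and $\delta$ has no zero entry.
\end{lemma}
\begin{proof}
If $\lambda$ is Euclidean, put $\mu=\lambda$ and $LM=M$. Otherwise take $\mu$ and $L$ from Lemma \ref{rectangle} and disregard the single module $P$; then $\mu$ is $(4,5)$, $(1,2^4)$ or $(2,3^2)$, and $\delta_{1,1}=0$. Let $F$, $T$ and $G$ be given by Lemma \ref{tubes} for $\mu$. The modules $E_i$ show that $\A(\lambda)$ is representation-infinite.

Let $M$ be indecomposable of dimension $d$. Then $FLM\cong N[k]$ for an indecomposable $H$-module $N$, and the pair $(N,k)$ determines $M$. The object $FLM$ is an iterated extension of objects $FS_x$ and $FS_x[1]$ with $x\in Y(\mu)$, whose number is bounded in terms of $d$. So $\dim N$ and $|k|$ are bounded in terms of $d$. By (F5), $N$ is homogeneous for almost all $M$. In that case $LM\cong(GN)[k]$. For a rectangle, $GN$ vanishes at the box $(1,1)$, so $LM=M$ by Lemma \ref{rectangle}. In all cases, therefore, almost all $M$ of dimension $d$ have the form $GN$ with $N$ indecomposable of bounded dimension.

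As $H$ is tame, almost all of these $N$ have the form $K_\xi\otimes B$, where $B$ is one of finitely many $K[t]$-$H$-bimodules, free of finite rank over $K[t]$. A projective presentation of $T$ exhibits the $K[t]$-$\A(\lambda)$-bimodule $GB$ as the kernel of a matrix over $K[t]$, and $G(K_\xi\otimes B)$ as the kernel of its value at $\xi$. By the Smith normal form, $GB$ is free of finite rank over $K[t]$, and the natural map $K_\xi\otimes GB\to G(K_\xi\otimes B)$ is bijective for almost all $\xi$. The bimodules $GB$ thus show that $\A(\lambda)$ is tame.

If $\lambda$ is Euclidean and $\delta$ has no zero entry, then $T=F(\A(\lambda))$ is a preprojective tilting module with endomorphism algebra $\A(\lambda)$. Conversely, let $\A(\lambda)$ be tame concealed. By (F1), some equivalence with the derived category of a Euclidean quiver sends every $P_x$ to a preprojective module $T'_x$. It sends the isotropic vector $\delta$, extended by zero to $Y(\lambda)$, to $rh$ with $r\neq0$. Hence $\delta_x=r\langle T'_x,h\rangle\neq0$ for all $x\in Y(\lambda)$.
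\end{proof}

\begin{lemma}\label{wild}
If $\lambda$ contains a Euclidean partition $\mu$ with fewer rows or fewer columns than $\lambda$, then $\A(\lambda)$ is wild.
\end{lemma}
\begin{proof}
After transposing, we may assume that the first row of $\mu$ ends in the box $y=(1,a)$ and that $x=(1,a+1)$ is a box of $\lambda$. Take $E_1,\dots,E_5$ from Lemma \ref{tubes}. Since $\delta_y>0$, we can choose non-zero vectors $e_i\in(E_i)_y$. For a $K\langle X,Y\rangle$-module $V$, let $M(V)$ be $\bigoplus_iE_i\otimes V$ on $Y(\mu)$, $V\oplus V$ at $x$, and zero elsewhere, with the arrow $x\to y$ acting by
\[(v,w)\mapsto e_1\otimes v+e_2\otimes w+e_3\otimes(v+w)+e_4\otimes(v+wX)+e_5\otimes(v+wY).\]
This arrow lies in no square of the Young diagram $Y(\mu)\cup\{x\}$, so $M(V)$ is an $\A(\lambda)$-module. The functor $M$ is the tensor product with $M(K\langle X,Y\rangle)$, which is free of finite rank over $K\langle X,Y\rangle$.

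By the choice of the $E_i$, a morphism $M(V)\to M(V')$ restricts on $Y(\mu)$ to $\bigoplus_i1\otimes g_i$ for linear maps $g_i\colon V\to V'$. Consider its compatibility with the arrow $x\to y$. The first two summands show that it equals $g_1\oplus g_2$ at $x$. The third gives $g_1=g_2=g_3=:g$. The last two give $g_4=g_5=g$ and show that $g$ commutes with $X$ and $Y$. So $M$ is fully faithful, and $\A(\lambda)$ is wild.
\end{proof}

\begin{theorem}[Boos]\label{reptype}
The algebra $\A(\lambda)$ is
\begin{itemize}
\item representation-finite exactly for the Dynkin partitions;
\item tame concealed exactly for $(1^2,2,4)$, $(1,2,6)$, $(3,6)$, $(2^2,5)$, $(1,3,4)$ and their transposes;
\item tame and not tame concealed exactly for $(4,5)$, $(2,3^2)$, $(1,4^2)$, $(5^2)$, $(3^3)$ and their transposes;
\item wild for all other partitions.
\end{itemize}
\end{theorem}
Writing out the transposes gives the lists of the introduction.
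\begin{proof}
By Lemmas \ref{finite} and \ref{tame}, the partitions in the first three items have the stated types. The four types exclude each other, so it remains to show that $\A(\lambda)$ is wild for every unlisted $\lambda$.

By Lemma \ref{positive}, $\lambda$ contains a Euclidean partition. Choose a maximal one $\mu$; up to transposition, it is displayed in Definition \ref{euclid}. By Lemma \ref{wild} we may assume that $\lambda$ and $\mu$ have the same numbers of rows and of columns. Then $\mu$ is neither $(4,5)$ nor $(2,3^2)$, since otherwise $\lambda$ would be $\mu$, $(5^2)$ or $(3^3)$. As $\lambda\neq\mu$, it contains a partition $\nu$ which arises from $\mu$ by adding one box outside the first row and column. By maximality, $\nu$ is not Euclidean. These are all possibilities:
\begin{center}
\begin{tabular}{|c|c|c|}\hline
$\mu$&$\nu$&contained in $\nu$\\\hline
$(1^2,2,4)$&$(1^2,3,4)$ or $(1,2^2,4)$&$(1,3,4)$ or $(1,2^2,3)$\\
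$(1,2,6)$&$(1,3,6)$ or $(2^2,6)$&$(3,6)$ or $(2^2,5)$\\
$(3,6)$&$(4,6)$&$(4,5)$\\
$(2^2,5)$&$(2,3,5)$&$(2,3^2)$\\
$(1,3,4)$&$(2,3,4)$&$(2,3^2)$\\
$(1,4^2)$&$(2,4^2)$&$(2,3^2)$\\\hline
\end{tabular}
\end{center}
In each case, the last column gives a Euclidean partition with fewer rows or fewer columns than $\lambda$. Lemma \ref{wild} completes the proof.
\end{proof}

\section{Results for graded nilpotent pairs}\label{SectGraded}
A finite-dimensional space $V=\bigoplus_{i,j\geq1}V_{i,j}$ has \textit{shape} $\lambda$ if $Y(\lambda)$ is the smallest Young diagram containing all $(i,j)$ with $V_{i,j}\neq0$. A graded nilpotent pair on such a space is the same as an $\A(\lambda)$-module with the spaces $V_{i,j}$ at the boxes. Two pairs are conjugate under $\prod_{i,j}\mathrm{GL}(V_{i,j})$ precisely when the modules are isomorphic.

\begin{theorem}[Boos]\label{graded}
A partition $\lambda$ is Dynkin if and only if every bigraded space of shape $\lambda$ carries only finitely many graded nilpotent pairs up to base change in the homogeneous components.
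\end{theorem}
\begin{proof}
If $\lambda$ is Dynkin, Lemma \ref{finite} leaves only finitely many modules of each dimension. Otherwise $\lambda$ contains a Euclidean partition, by Lemma \ref{positive}. In Lemma \ref{tubes}, take one module $N$ of dimension vector $h$ from each tube of rank one, namely the module at its mouth. The modules $GN$ are pairwise non-isomorphic and have dimension vector $\delta$. By the Krull-Remak-Schmidt theorem, the modules $GN\oplus\bigoplus_{x\in Y(\lambda)}S_x$ then give infinitely many non-conjugate pairs on one space of shape $\lambda$.
\end{proof}

\end{document}
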